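\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\C}{{\cal C}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\title{Photon bremsstrahlung from quark jets that lose energy\\
during the emission in ultrarelativistic heavy-ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the spectrum of photons radiated by a quark which loses energy
while the photon is being formed. The medium is treated as an external source
of longitudinal and transverse momentum. Fragmentation, induced bremsstrahlung
and their interference are included to all orders in the opacity and in the
energy loss. A change of the time variable removes the energy loss from the
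dominant helicity amplitude, up to a rescaling of the quark mass. For light
quarks the spectrum follows in closed form. For any mass we prove that the
photon number per logarithmic energy interval in this helicity state falls
below its vacuum value by at most $(3\alpha e_q^2/\pi)\ln(E_0/k)$, where $E_0$
and $k$ are the initial quark energy and the photon energy. This holds even if
the quark is slowed down completely. A second bound does not depend on the fate
of the quark once it has become soft. For typical RHIC and LHC parameters,
continuous energy loss of any size can remove at most about half of the
lowest-order bremsstrahlung yield at $k_T=3-5$~GeV.
\end{abstract}
\newpage

Direct photons escape from the matter produced in a heavy-ion collision without
rescattering. At transverse momenta of a few GeV, thermal radiation competes
with prompt photons, many of which are radiated by quark jets. Whether the
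thermal component can be seen therefore depends on how jet quenching affects
this bremsstrahlung.

Dumitru and Hammon~\cite{DH} estimated the largest possible effect by deleting
the bremsstrahlung of fully quenched quarks. Thermal photons then dominate up
to $k_T\approx3$~GeV at RHIC and $5$~GeV at the LHC. Later calculations let the
quark lose its energy first and fragment afterwards~\cite{JOS,Arleo}, and added
jet-photon conversion and induced radiation with local
rates~\cite{FMS,kinetic}. In these treatments a quark which leaves the medium
with less energy than $k$ gives no fragmentation photon of energy $k$.

Zakharov~\cite{Zakh} objected to this ordering, since photon emission and
energy loss take comparable times, and argued that there is no strong
suppression. He computed the radiation at fixed quark energy, accounted for the
loss by a factor evaluated for half the medium thickness, and left the
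simultaneous treatment open. A shower simulation also gave only a weak
modification~\cite{Renk}. Longitudinal momentum transfer during the emission
has been included through second order in a gradient expansion~\cite{ZHQ}, and
recently without this expansion for a single scattering~\cite{ZCHQ}. Neither
calculation can describe a quark which gives up its energy in many collisions.
The all-order resummations of transverse
scattering~\cite{BDMPSZ,CHG,Arnold,RC}, on the other hand, keep the energy
fixed.

In this letter we sum both kinds of momentum transfer to all orders. We obtain
the spectrum for an arbitrary energy-loss history, Eqs.~(\ref{evol}),
(\ref{spec}) and (\ref{closed}). We then derive lower bounds,
Eqs.~(\ref{bound1}), (\ref{bound2}) and (\ref{bound3}), which replace the
estimate of the maximal effect in ref.~\cite{DH}.

We work in collinear light-cone kinematics, at lowest order in $\alpha$, and
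without vacuum gluon radiation. A quark of mass $m$ is produced at $t=0$. As in
refs.~\cite{ZHQ,ZCHQ}, the medium acts as an external field. In each event it
transfers momentum to the quark, without changing its helicity, and the
transfer is the same whether or not the photon has been emitted. The colour
rotations are then common to both states and drop out. Let $E(t)$ and $\bv(t)$
be the light-cone energy and the transverse velocity of a quark which has not
radiated. The function $E(t)$ is non-increasing and otherwise arbitrary. It may
fluctuate from event to event; all our results hold for each $E(t)$ and can be
averaged afterwards. For given $E(t)$, the deflections of $\bv$ are taken to be
independent and isotropic. This means that the loss is directed along the
current direction of the jet.

For a photon of energy $k$ and direction $\bth$ we define
\be
z=\frac{k}{E(t)}\,,\qquad \xi=1-z\,,\qquad \mu=\frac{m}{E(t)}\,,\qquad
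\bu=\bth-\bv(t)\,.
\ee
The quark-photon state lies above the one-quark state by the light-cone energy
$(k/2\xi)H$, with $H=u^2+\mu^2$. For states of unit norm, the emission matrix
elements~\cite{LB} are, up to constant phases,
\be
\frac{e\,e_q}{k^{3/2}}\,\frac{k}{2\xi}\times
\left\{u_x\mp iu_y\,,\;\;\xi\,(u_x\pm iu_y)\,,\;\;z\mu\right\}.
\ee
They refer to a photon with the helicity of the quark, to a photon of opposite
helicity, and to a quark helicity flip. The same factor $k/2\xi$ multiplies the
energy difference and the vertices. It disappears if time is measured by
\be
s(t)=\int_0^t{\rm d}t'\,\frac{k\,E(t')}{2\,[E(t')-k]}\,.
\label{clock}
\ee
First-order perturbation theory, averaged over the initial helicity, gives
\be
k\frac{{\rm d}N}{{\rm d}k}=\frac{\alpha e_q^2}{2\pi}\,(F_++F_-+F_m)\,,\qquad
F=\Big\langle\int_{\theta<\Lambda}\frac{{\rm d}^2\theta}{\pi}\,
\Big|\int_0^\infty{\rm d}s\,V(s)\,e^{i\int_0^sH}\Big|^2\Big\rangle ,
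\label{amp}
\ee
with $V_+=\bu$, $V_-=\xi\bu$ and $V_m=z\mu$. The brackets denote the average
over deflections, and the vertex is switched off adiabatically at large $s$.
The angle $\Lambda$ separates bremsstrahlung from the hard process, and we drop
terms which vanish for large $\Lambda$. In vacuum,
\be
F_+^{\rm vac}=\ln\frac{\Lambda^2E_0^2}{m^2}-1\,,\qquad
F_-^{\rm vac}=\xi^2F_+^{\rm vac}\,,\qquad F_m^{\rm vac}=z^2\,.
\label{vac}
\ee

Steep jet spectra select $z$ near one, where the collinear logarithm comes
from $F_+$. Apart from fixing the times and sizes of the deflections, the
energy loss enters $F_+$ only through $\mu(s)$. Moreover, if $E(t)$ falls to
$k$ at a bounded rate, the integral~(\ref{clock}) diverges. The formation time
of the photon shrinks together with $E-k$, so the emission is completed before
the energy runs out. We write $E_f$ for the final energy of the quark, and set
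$E_f=k$ in this case of a stopped quark.

To carry out the average, we introduce the photon cloud $\psi_0=V/H$ and
$\psi(s)=i\int_0^s{\rm d}s'\,V(s')\exp(-i\int_{s'}^sH)$. Then
$\partial_s\psi=-iH(\psi-\psi_0)$ and $\psi(0)=0$. After the last interaction
the rest of the integral in~(\ref{amp}) is elementary, and the modulus of the
amplitude equals that of $\chi=\psi_0-\psi$. Between deflections,
$\partial_s|\chi|^2=2\,\re\chi\cdot\partial_s\psi_0$. A deflection leaves
$\psi(\bth)$ unchanged and shifts the argument of $\psi_0$, so that
$\delta|\chi|^2=\delta|\psi_0|^2-2\,\re\psi\cdot\delta\psi_0$. The first term
integrates to zero. For one collision at $s=a$, which changes the cloud from
$\psi_i$ to $\psi_f$, this gives
\be
|\chi|^2-\psi_i^2=2\,(1-\cos H_ia)\,(\psi_i^2-\psi_i\cdot\psi_f)
+\psi_f^2-\psi_i^2\,.
\ee
Summed over the three vertices, this reproduces Eq.~(38) of ref.~\cite{ZCHQ}.

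Now let deflections $\bD$ occur at the rate $\Gamma(s,\Delta)$ per unit $s$,
and put
\be
\C f(\bu)=\int{\rm d}^2\Delta\,\Gamma(s,\Delta)\,[f(\bu-\bD)-f(\bu)]\,,\qquad
J_1=-\partial_s\psi_0\,,\qquad J_2=-\C\psi_0\,.
\ee
From here on $\chi$ denotes the average at fixed $\bu$, and
$(f,g)=\int{\rm d}^2u\,f\cdot g/\pi$. Each deflection is independent of the
past, so the rules above yield
\begin{gather}
\partial_s\chi=(-iH+\C)\,\chi+J_2-J_1\,,\qquad\chi(0)=\psi_0(0)\,,
\label{evol}\\
F=F^{\rm vac}+2\,\re\int_0^\infty{\rm d}s\,
\big[(J_2,\psi_0-\chi)-(J_1,\chi)\big]\,.
\label{spec}
\end{gather}
These equations hold for each of the three vertices. For constant energy
$J_1=0$, and they reduce to the usual description of induced
radiation~\cite{BDMPSZ,CHG}.

We next bound $F_+$. We assume only that $\Gamma$ does not increase with
$\Delta$. This covers screened Coulomb scattering and, as limits, the
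hard-thermal-loop kernel and Gaussian diffusion. All functions in
Eq.~(\ref{evol}) are radial vector fields, and we use the same letters for
their radial components. Three positivity properties are needed.

(i) The gain term of $\C$ has a non-negative kernel on radial fields. This
kernel is $\int{\rm d}\vartheta\,\cos\vartheta\,\Gamma(s,|\bu-\bu'|)$, where
$\vartheta$ is the angle between $\bu$ and $\bu'$. Pairing $\vartheta$ with
$\pi-\vartheta$ shows that it is non-negative.

(ii) $J_2\ge0$. The divergence of $\psi_0$ is $2\mu^2/(u^2+\mu^2)^2$, which
decreases with $u$. Its integral over a disc of given radius is thus largest
when the disc is centred at the origin. By Gauss' theorem, a shift of $\psi_0$
can only reduce its flux through a centred circle.

(iii) $J_1\ge0$, since $\mu$ increases as the quark loses energy. Also
$2(\psi_0,J_1)=\partial_s\ln\mu^2$.

Let $D$ solve $\partial_sD=\C D+2J_1$ with $D(0)=0$. By (i) and (iii),
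$D\ge0$. The sum $B=\psi_0+D$ obeys
\be
\partial_sB=\C B+J_2+J_1\,,\qquad B(0)=\psi_0(0)\,.
\ee
Expand $B$ and $\chi$ in powers of the gain term. Every integrand in the series
for $B$ is non-negative. The series for $\chi$ differs from it only by the
phases $\exp(-i\int H)$ and by the sign of $J_1$. Hence $|\chi|\le\psi_0+D$,
and Eq.~(\ref{spec}) gives
\be
F_+-F_+^{\rm vac}\ge-2\int{\rm d}s\,(J_1,\psi_0)-2\int{\rm d}s\,(J_1+J_2,D)\,.
\label{step}
\ee
Since $\C$ is symmetric,
$\partial_s(\psi_0,D)=2(\psi_0,J_1)-(J_1+J_2,D)$. The left-hand side has a
non-negative integral. Therefore
\be
\int{\rm d}s\,(J_1+J_2,D)\le2\int{\rm d}s\,(\psi_0,J_1)
=2\ln\frac{E_0}{E_f}\,.
\ee
Inserting this into~(\ref{step}), we arrive at
\be
F_+\;\ge\;F_+^{\rm vac}-6\ln\frac{E_0}{E_f}\;\ge\;
F_+^{\rm vac}-6\ln\frac{E_0}{k}\,.
\label{bound1}
\ee
The bound holds for any mass, opacity and density profile, and includes stopped
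quarks. Jumps of $E(t)$ which leave $E>k$ are included as limits. For
$z\to1$ the right-hand side tends to the full vacuum value, whereas the
sequential treatment gives no fragmentation photons from a stopped quark.

The spectrum itself can be found explicitly if the deflections are Gaussian,
with variance $\rho(s)\,{\rm d}s=\hat q(t)\,{\rm d}t/E(t)^2$. This is more
general than the harmonic approximation. A screened Coulomb kernel is a
positive superposition of Gaussians, so each collision may be regarded as
Gaussian with a random width~\cite{RC}. For given collision times and widths,
$\hat q(t)$ is a sum of $\delta$-functions. The following formulas apply to
each such configuration and are then averaged.

Consider a vertex $h(s)\bu$, so that $h=1$ for $F_+$ and $h=\xi$ for $F_-$. For
$a<b$, let $g$ be the average of $\bu(b)\exp(i\int_a^bu^2)$ at fixed
$\bu(a)=\bu$. It solves $-\partial_ag=(iu^2+\rho\nabla^2/4)\,g$, with $g=\bu$
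at $a=b$. Substitution shows that
\be
g=\frac{\bu}{P^2}\,e^{iu^2S/P}\,,\qquad P=-\partial_aS\,.
\ee
Here $S(a,b)$ solves $S''=-i\rho S$ in each argument, with $S=0$ and
$\partial_bS=1$ at $a=b$. It follows that $(\bu,g)=-1/S^2$. With $\tau=b-a$ and
$\phi(s)=\int_0^s\mu^2$, Eq.~(\ref{amp}) becomes
\be
F_h=\int_0^{\Lambda^2}\!{\rm d}\Omega\,\Omega\,
\Big|\int_0^\infty\!{\rm d}s\,h\,e^{i\phi+i\Omega s}\Big|^2
+2\,\re\!\iint_{0<a<b}\!{\rm d}a\,{\rm d}b\,h_ah_b\,e^{i(\phi_b-\phi_a)}
\Big(\frac1{\tau^2}-\frac1{S^2}\Big).
\label{gauss}
\ee
We use two properties of $S$. The constancy of the Wronskian gives
$\partial_a\partial_b\ln S=1/S^2$, as in ref.~\cite{Arnold}. Furthermore,
$|S|''/|S|=\re(S''/S)+[{\rm Im}(S'/S)]^2\ge0$. Thus $|S|$ is convex, and
$|S|\ge\tau$.

Take now $m\to0$ for a fixed, continuous history, in which $h$ changes from
$h_0$ to $h_f$. We split the first integral in~(\ref{gauss}) at a value
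$\Omega_c$ which is much larger than $\mu^2$ and much smaller than the inverse
duration of the interaction. The lower part gives
$h_f^2[\ln(\Omega_c/\mu_f^2)-1]$. In the upper part the Fourier integral is
$(i/\Omega)(h_0+\int{\rm d}h\,e^{i\Omega s})$, and
$\int_{\Omega_c}^\infty{\rm d}\Omega\,\cos(\Omega\tau)/\Omega
=-\ln(e^{\gamma}\Omega_c|\tau|)$, where $\gamma$ is Euler's constant. In the
second integral $\phi$ can be dropped. The real part of the bracket is
$-\partial_a\partial_b\ln|S/\tau|$, and we integrate by parts twice. The
boundary terms at infinity involve $c(a)=\lim_{b\to\infty}S(a,b)/b$. The sum of
the two integrals is
\begin{align}
F_h={}&h_0^2\ln(e^{\gamma}\Lambda^2)-h_f^2\ln(e^{1+\gamma}\mu_f^2)
+2h_0h_f\ln|c(0)|\nonumber\\
&+2\int{\rm d}h(a)\,\big[h_f\ln|c(a)|-h_0\ln|S(0,a)|\big]
-\iint{\rm d}h(a)\,{\rm d}h(b)\,\ln|S(a,b)|\,.
\label{closed}
\end{align}
The last integral runs over both orderings of $a$ and $b$. The flip amplitude
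is of order $\mu$ and contributes only at $\theta\sim\mu$, so $F_m\to z_f^2$.
This completes the spectrum of a light quark. In particular,
\be
F_+=\ln\frac{\Lambda^2E_f^2}{m^2}-1+2\ln|c(0)|\,,\qquad
\frac{{\rm d}}{{\rm d}t}\Big(k\xi\,\frac{{\rm d}c}{{\rm d}t}\Big)
=-\frac i2\,z^2\hat q\,c\,,
\label{plus}
\ee
with $c\to1$ and ${\rm d}c/{\rm d}s\to0$ at late times. Convexity of $|c|$
gives $|c(0)|\ge1$. For constant $E$, the last term of $F_+$ is Arnold's
result~\cite{Arnold}. Equation~(\ref{plus}) shows how the energy loss must be
included during the emission; no effective thickness has to be chosen.

As an example, let a constant force $\kappa$ stop the quark in a medium of
constant $\hat q$, and let $E_0-k\ll k$. Then $k\xi\simeq E-k$ decreases
linearly in time, and the regular solution is the Bessel function
$c=J_0(\sqrt{2i\hat q(E-k)}/\kappa)$. In terms of Kelvin functions,
\be
F_+=\ln\frac{\Lambda^2k^2}{m^2}-1+\ln\big({\rm ber}^2x+{\rm bei}^2x\big)\,,
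\qquad x=\frac{\sqrt{2\hat q\,(E_0-k)}}{\kappa}\,.
\label{kelvin}
\ee
The fragmentation logarithm is intact. For large $x$ the last term approaches
$\sqrt2\,x-\ln2\pi x$. The leading piece is the local rate
$\sqrt{\hat q/(E-k)}$ integrated along the path, as in kinetic treatments. The
correction can be large. For $\hat q=1~{\rm GeV^2/fm}$, $\kappa=1$~GeV/fm and
$E_0-k=1.6$~GeV one has $x\approx4$. The induced term is then $2.5$, while the
local rate gives $5.7$.

For a stopped quark, Eqs.~(\ref{bound1}) and (\ref{kelvin}) use the collinear
amplitude down to $E-k=0$. In a plasma it fails when $E-k$ becomes comparable
to the temperature. A single hard collision may also take $E$ below $k$ at
once. We therefore derive a bound which uses the history only up to some
$s=\sigma$ at which $E$ still exceeds $k$. We keep $h=1$ for $s\le\sigma$. At
later times we allow any vertex factor $0\le h\le1$, any $\mu(s)$ and any
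$\rho(s)$. The mass is again arbitrary.

For a continuous function $f=he^{i\phi}$ with Fourier transform $\tilde f$,
Parseval's theorem gives
\be
\int_0^\infty{\rm d}\Omega\,\Omega\,|\tilde f|^2
=\iint_{a<b}{\rm d}a\,{\rm d}b\,\frac{|f_a-f_b|^2}{\tau^2}
-\pi\int h^2\,{\rm d}\phi\,.
\ee
In our case $f$ has a step at $s=0$. The region $a<0$ then gives
$\int h^2{\rm d}s/s$, whose divergence is cut off by $\Lambda$. The
accompanying constant is fixed by the example $f=e^{-s}$, for which the
left-hand side is $\ln\Lambda^2$ and the region $0<a<b$ gives $\ln2$. Adding
the second term of~(\ref{gauss}), we obtain for $\epsilon\to0$
\begin{align}
F_h={}&h_0^2\ln(e^{\gamma}\Lambda^2\epsilon)
+\int_\epsilon^\infty\frac{{\rm d}s}{s}\,h^2-\pi\int h^2\,{\rm d}\phi
\nonumber\\
&+\iint_{0<a<b}\frac{{\rm d}a\,{\rm d}b}{\tau^2}\,
\big[h_a^2+h_b^2-2h_ah_b\,\re Z\big]\,,\qquad
Z=\frac{\tau^2}{S^2}\,e^{i(\phi_b-\phi_a)}\,.
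\label{form}
\end{align}
All dependence on scattering is contained in $Z$, and $|Z|\le1$. The next two
steps adapt the localization and diamagnetic inequalities known for the
relativistic kinetic energy~\cite{LY}.

Put $\eta=\min(s/\sigma,1)$. Since $F_{\eta h}$ is the average of a square,
$F_h\ge F_h-F_{\eta h}$. In this difference the bracket of~(\ref{form}) is
replaced by
\be
(1-\eta_a^2)\,h_a^2+(1-\eta_b^2)\,h_b^2-2\,(1-\eta_a\eta_b)\,h_ah_b\,\re Z
\;\ge\;-(\eta_a-\eta_b)^2\,.
\ee
The inequality follows from $h_ah_b\,\re Z\le1$ and from $h=1$ wherever
$\eta<1$. The integral of $(\eta_a-\eta_b)^2/\tau^2$ equals $1$, with one half
from $b<\sigma$ and one half from $b>\sigma$. In addition,
$\int_\epsilon^\sigma(1-\eta^2)\,{\rm d}s/s=\ln(\sigma/\epsilon)-1/2$, and
$\mu\le m/k$ gives $\int(1-\eta^2)\,{\rm d}\phi\le2y/3$, where
$y=m^2\sigma/k^2$. Hence
\be
F_+\;\ge\;\ln\frac{\Lambda^2k^2}{m^2}+\ln y+\gamma-\frac32-\frac{2\pi}{3}\,y\,.
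\label{bound2}
\ee
The best choice, if the history allows it, is $y=3/2\pi$. The terms after the
first then add up to more than $-2.67$.

Suppose that the force never exceeds $\kappa$, and that the amplitude is
trusted for $E-k>E_1$. By Eq.~(\ref{clock}), $\sigma$ may be taken as large as
$(k^2/2\kappa)\ln[(E_0-k)/E_1]$. For light quarks, stopping can thus at worst
replace the cutoff $m^2$ of the fragmentation logarithm by a scale of order
$\kappa$. With the parameters used above, $m=0.3$~GeV and $E_1=0.6$~GeV, one
finds $y=0.22$ and $F_+\ge\ln(\Lambda^2k^2/m^2)-2.9$.

For $m=0$ the constant can be made optimal. We may take $h_f=0$, since
otherwise $F_+$ diverges. The bracket in~(\ref{form}) equals
$(h_a-h_b)^2+2h_ah_b(1-\re Z)$. The second part is non-negative, and its
integral over $0<a<b<\sigma$ is $2\ln|S(0,\sigma)/\sigma|$. Without this part,
$F_h$ is given by Eq.~(\ref{closed}) with $S=\tau$. Using $\int{\rm d}h=-1$,
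that expression can be written as
\be
\ln(e^{\gamma}\Lambda^2)
-\iint{\rm d}h(a)\,{\rm d}h(b)\,\ln\Big|\frac1a-\frac1b\Big|\,.
\ee
The second term is the logarithmic energy of a unit charge on an interval of
length $1/\sigma$. The capacity of an interval is one quarter of its length, so
this energy is at least $\ln4\sigma$, with equality for the arcsine
distribution~\cite{Ransford}. We conclude that
\be
F_+\;\ge\;\ln\frac{4e^{\gamma}\Lambda^2\,|S(0,\sigma)|^2}{\sigma}
\;\ge\;\ln\big(4e^{\gamma}\Lambda^2\sigma\big)\,.
\label{bound3}
\ee
Both inequalities become equalities if there is no scattering and
$h=(2/\pi)\arcsin\sqrt{\sigma/s}$ for $s>\sigma$.

We finally turn to the transverse momentum distribution at midrapidity,
$k\simeq k_T$. Let the initial quark spectrum be
${\rm d}N_q/{\rm d}E_0\propto E_0^{-n-1}$. The fraction $z=k/E_0$ then has the
weight $nz^{n-1}$, and $\langle-\ln z\rangle=1/n$. We denote by $R$ the
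bremsstrahlung yield divided by its value without final-state interactions. In
the numerator we use Eq.~(\ref{bound1}) and $F_-,F_m\ge0$, and in the
denominator Eq.~(\ref{vac}). With $\ell=\ln(\Lambda^2k_T^2/m^2)$,
\be
R\;\ge\;\frac{\ell-1-4/n}
{\Big[1+\frac{2}{(n+1)(n+2)}\Big]\ell+\frac4n-\frac{2}{n+1}
-\frac{4n}{(n+1)^2}+\frac{2n}{(n+2)^2}}\,.
\label{ratio}
\ee
This holds for any ensemble of histories with a bounded rate of energy loss. No
parameter of the medium appears in it.

For illustration we take $m=0.3$~GeV and $\Lambda=1$, which corresponds to the
usual fragmentation scale $k_T$. The exponents are chosen close to the local
slopes of the quark spectra quoted in ref.~\cite{Zakh}. At RHIC energy, with
$n=4$, Eq.~(\ref{ratio}) gives $R\ge0.51$ at $k_T=3$~GeV and $R\ge0.58$ at
$k_T=5$~GeV. At LHC energy, with $n=3$, it gives $R\ge0.50$ at $k_T=5$~GeV and
$R\ge0.63$ at $k_T=20$~GeV. These ratios share the scale ambiguity of any
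lowest-order fragmentation calculation. The maximal deficit in
Eq.~(\ref{bound1}) does not depend on $\Lambda$ or $m$.

In summary, we have solved the problem of photon emission from a quark which
scatters and loses an arbitrary amount of energy to an external medium during
the emission. Complete energy loss does not eliminate bremsstrahlung. The
limit $R=0$, which was used in ref.~\cite{DH} to estimate the widest window for
thermal photons, is replaced by Eq.~(\ref{ratio}). Conversion photons can only
add to this non-thermal yield.

Our results are exact for the interaction specified above, but they do not
solve the problem in full QCD. A gluon whose formation time is comparable to
that of the photon can distinguish the quark before the emission from the quark
after it. Its effect is then not a common momentum transfer, and that part of
the problem posed in ref.~\cite{Zakh} remains open. The QCD evolution of the
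photon fragmentation function should also be included before the bounds are
compared with data.

\end{document}
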